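\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\si}{\mathsf{t}}
\newcommand{\infl}[2]{#1\langle #2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Wilf equivalence and $P$-recursiveness are undecidable]
{Wilf equivalence and $P$-recursiveness are\\ undecidable for permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Noonan and Zeilberger conjectured that the permutations avoiding a
  finite set of patterns are always counted by a $P$-recursive sequence.
  Garrabrant and Pak refuted this by an argument modulo~$2$, and they
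  conjectured that no algorithm can decide whether two finite sets of
  patterns are Wilf equivalent.

  We prove the conjecture of Garrabrant and Pak, and we show that Wilf
  equivalence is undecidable already for sets of two classical patterns.
  We also prove that no algorithm can decide whether a given finite set
  of patterns satisfies the conjecture of Noonan and Zeilberger. Along
  the way we express the number of accepting runs of any
  nondeterministic machine exactly as a difference of two avoidance
  numbers.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We picture a permutation $\pi=a_1a_2\cdots a_n$ as the set of points
$(i,a_i)$, called its \emph{entries}. An \emph{occurrence} of a pattern
$\sigma$ is a set of entries in the same relative order as $\sigma$. All
our patterns are classical. For a finite set $F$ of patterns, let
$s_F(n)$ be the number of permutations of length $n$ with no occurrence
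of a member of $F$, and put $S_F(x)=\sum_{n\geq0}s_F(n)x^n$. Two sets $F$
and $F'$ are \emph{Wilf equivalent} if $S_F=S_{F'}$. A sequence is
\emph{$P$-recursive} if it satisfies a linear recurrence with polynomial
coefficients. Equivalently, its generating function is \emph{$D$-finite},
that is, it satisfies a linear differential equation with polynomial
coefficients.

Two problems have guided the study of these numbers. The first is to sort
sets of patterns into Wilf classes. Simion and Schmidt \cite{SiSc85} did
this for patterns of length three. Single patterns of length up to seven
were classified through the work of Backelin, West and Xin
\cite{BaWeXi07} and of Stankova and West \cite{StWe02}, and pairs of
patterns of length four were classified by Le \cite{Le05}. Claesson
\cite{Cl01} began the corresponding program for generalized patterns.

The second problem is to say what kind of sequences arise. Gessel
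\cite{Ge90} proved that $s_{\{\sigma\}}(n)$ is $P$-recursive for every
monotone $\sigma$. Noonan and Zeilberger \cite{NoZe96} conjectured the
same for all finite sets, with any prescribed numbers of occurrences, and
B\'ona \cite{Bo97} confirmed this for the pattern $132$. Claesson and
Mansour \cite{ClMa02} counted occurrences of generalized patterns of
length three, and they pointed out that the conjecture fails for some of
these. Zeilberger later asked for a characterization of the classes for
which it holds \cite{ElVa05}. The following theorem is the closest
predecessor of our results.

\begin{theorem}[Garrabrant and Pak \cite{GaPa16}]\label{GP}\mbox{}
  \begin{enumerate}
  \item[(a)] There is a finite set $F$ for which $s_F(n)$ is not
    $P$-recursive.
  \item[(b)] It is undecidable whether two finite sets $F,F'$ satisfy
    $s_F(n)\equiv s_{F'}(n)\pmod 2$ for all $n$.
  \item[(c)] If $s_F(n)$ can be computed in time polynomial in $n$ for
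    each finite $F$, then $\mathsf{EXP}=\oplus\mathsf{EXP}$.
  \end{enumerate}
\end{theorem}

Their sets have thousands of members. Small examples for (a) have since
been given by Zinn-Justin \cite{Zi26}; see also Vatter \cite{Va26}.
Garrabrant and Pak conjectured that (b) remains true with equality in
place of congruence.

The obstacle is that pattern avoidance is hereditary. If a permutation
encoding a computation avoids $F$, then so do all its fragments, and the
fragments far outnumber the computations. To treat Wilf equivalence we
must make them cancel exactly. To treat $P$-recursiveness we must be able
to count them.

In Section~\ref{post} we obtain the exact cancellation, which proves the
conjecture of Garrabrant and Pak. In Section~\ref{pairs} we reduce Wilf
equivalence of arbitrary finite sets to Wilf equivalence of pairs. It
follows that \emph{Wilf equivalence is undecidable for pairs of patterns}
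(Theorem~\ref{main1}), and that pairs suffice in Theorem~\ref{GP}(c). In
Section~\ref{prec} we show that \emph{it is undecidable whether $s_F(n)$
is $P$-recursive} (Theorem~\ref{main2}). Thus Zeilberger's problem has no
effective solution. The rest of this section collects our tools.

An \emph{interval} of a permutation is a nonempty set of entries that are
consecutive both in position and in value. A permutation is
\emph{simple} if it has length at least four and its only proper
intervals are singletons. To \emph{inflate} an entry by $\tau$ is to
replace it by an interval with pattern $\tau$. We write $\oplus$ and
$\ominus$ for direct and skew sum.

\begin{proposition}\label{simple}\mbox{}
  \begin{enumerate}
  \item[(a)] An occurrence of $\tau$ meets an interval $I$ in an interval
    of $\tau$, or not at all. If $\tau$ is simple, the occurrence lies
    inside $I$ or has at most one entry in $I$.
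  \item[(b)] In an inflation of a simple permutation, each proper
    interval lies within one inflated entry. An interval whose pattern is
    such an inflation is disjoint from, or nested with, every other
    interval.
  \item[(c)] Given $\tau$ and $k$, one can find $k$ simple permutations
    that contain $\tau$ and have the same, arbitrarily large, length.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Part (a) is immediate. The first claim in (b) is standard
  \cite{AlAt05}. The second follows from it, since two intervals that
  meet without being nested split each other into two intervals. For (c),
  the proportion of simple permutations tends to $e^{-2}$
  \cite{AlAtKl03}, while the proportion containing $\tau$ tends to $1$.
\end{proof}

Our model of computation is a form of Post's correspondence problem
\cite{Po46}. A \emph{Post system} is a finite digraph, without multiple
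arcs, with a source $\so$ that no arc enters and a sink $\si\neq\so$ that
no arc leaves. Each vertex $v\neq\so$ carries two words $g_v$ and $h_v$,
possibly empty, over a finite alphabet $\Gamma$. A \emph{solution} is a
walk $w=v_0v_1\cdots v_m$ from $\so$ to $\si$ such that
$$
g_{v_1}g_{v_2}\cdots g_{v_m}=h_{v_1}h_{v_2}\cdots h_{v_m}.
$$
If this word has length $\ell$, the \emph{size} of $w$ is
$\|w\|=2m+1+\ell$.

\begin{proposition}[essentially Post \cite{Po46}]\label{machine}
  There is a polynomial $N(k,T)>T$, increasing in both variables, with
  the following property. From a nondeterministic multitape Turing
  machine one can compute a Post system whose solutions are in bijection
  with the accepting runs on the inputs $1^k$, $k\geq0$. A run of $T$
  steps on $1^k$ corresponds to a solution of size $N(k,T)$. In
  particular, it is undecidable whether a Post system has a solution.
\end{proposition}

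\begin{proof}
  Write the configuration after $j$ steps as a word of length $k+j+1$,
  with one track for each one-way infinite tape. Let a finite automaton
  emit two words $g$ and $h$, letter by letter, in phases. The first
  phase emits $c\#$ on $g$, where $c$ is an initial configuration. Each
  middle phase emits $c\#$ on $h$ and $c'\#$ on $g$ in parallel, where
  $c'$ is a successor of $c$. The last phase emits $c\#$ on $h$, where
  $c$ is accepting. These conditions on the sequence of emitted pairs are
  regular. Take the transitions of a deterministic automaton for them as
  vertices, and add $\so$ and $\si$. The equation $g=h$ says that each
  phase reads what the previous phase wrote, so solutions are accepting
  runs. The lengths of the phases depend only on $k$ and $T$, and summing
  them gives $N$.
\end{proof}

\section{Counting the solutions of a Post system}\label{post}

\begin{theorem}\label{exact}
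  From a Post system one can compute finite sets of patterns $F$ and $F'$
  and a positive integer $b$ such that
  $$
  S_F(x)-S_{F'}(x)=\sum_w x^{b\|w\|},
  $$
  where the sum is over all solutions $w$.
\end{theorem}

As in \cite{GaPa16}, we represent symbols by simple permutations. The
cancellation is obtained by flipping a cluster of signs, a device
familiar from the Ising model \cite{EdSo88}.

\begin{proof}
  We use the following labels: $(v,+)$ for every vertex $v$, $(v,-)$ for
  every $v\neq\so$, the letters of $\Gamma$, and one more symbol $*$.
  Assign to the labels $\lambda$ distinct simple permutations
  $\beta_\lambda$ of a common length $b$, each containing $4321$. An
  occurrence of $\beta_\lambda$ is a \emph{block} with label $\lambda$.
  It is a \emph{station} if $\lambda=(v,\pm)$, a \emph{letter} if
  $\lambda\in\Gamma$, and a \emph{hook} if $\lambda=*$. For an arc
  $e=vv'$ define the words
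  $$
  X_e=g_{v'}\,{*}\qquad\text{and}\qquad Y_e={*}\,h_{v'},
  $$
  except that $*$ is omitted from $X_e$ if $v'=\si$, and from $Y_e$ if
  $v=\so$. Let $\C$ be the set of permutations obeying these rules.
  \begin{enumerate}
  \item Every block is an interval. (Distinct blocks are then disjoint,
    by Proposition~\ref{simple}(b).)
  \item The stations form an increasing sequence. So do the letters, and
    so do the hooks.
  \item A station for $\so$ has at most $b$ entries to its left and none
    below it. A station for $\si$ has at most $b$ entries above it and
    none to its right.
  \item Call two stations \emph{hooked} if some hook lies to the left of
    and above both. The vertices of two hooked stations, read from left
    to right, form an arc $e$. At most $b|X_e|$ entries lie between the
    two stations in position, and at most $b|Y_e|$ lie between them in
    value.
  \item Call two hooked stations \emph{linked} if blocks spelling $X_e$
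    lie between them in position and blocks spelling $Y_e$ lie between
    them in value. Linked stations have the same sign.
  \end{enumerate}
  A violation is witnessed by a bounded number of entries, and a
  permutation containing a violation is outside $\C$. Hence $\C$ is
  defined by avoiding a finite set $F_0$, which we can compute. Put
  $$
  F=F_0\cup\{\beta_{(\si,-)}\}\qquad\text{and}\qquad
  F'=F_0\cup\{\beta_{(\si,+)}\}.
  $$
  By rule (3) there is at most one station for $\si$. So $S_F-S_{F'}$
  counts the members of $\C$ that have such a station, each with the sign
  of that station.

  Changing the label of a block in a member of $\C$ creates no other
  block. Indeed, by Proposition~\ref{simple}(a) a new block would have
  exactly one entry in the changed interval. There would then have been
  such a block before the change, contrary to disjointness.

  Now join linked stations by edges, and consider the component of the
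  station for $\si$. If it contains no station for $\so$, reverse the
  signs of all its stations. This preserves the rules and the links, so
  it is a sign-reversing involution. It remains to count the permutations
  in which $\so$ and $\si$ are connected. In these the station for $\si$
  is positive.

  By rule (4), nothing lies between two linked stations except the blocks
  required by rule (5). Thus the component is a path of consecutive
  stations $P_0,\dots,P_m$, and it describes a walk from $\so$ to $\si$
  with arcs $e_1,\dots,e_m$. Rule (3) shows that every entry belongs to a
  block. From left to right, and from bottom to top, the blocks read
  \begin{equation}\label{words}
    {*}\,P_0X_{e_1}P_1\cdots X_{e_m}P_m\qquad\text{and}\qquad
    P_0Y_{e_1}P_1\cdots Y_{e_m}P_m\,{*}.
  \end{equation}
  By rule (2) the letters appear in the same order in both words, so the
  walk is a solution $w$. By the same rule the two words determine the
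  permutation. It has $\|w\|$ blocks.

  Conversely, let $w$ be a solution. The words \eqref{words} define a
  labelled permutation $\rho$ that is a union of three increasing
  sequences. Inflate each entry of $\rho$ by the permutation assigned to
  its label. Since $\rho$ avoids $4321$, Proposition~\ref{simple}(a)
  shows that there are no further blocks. The $j$th hook is immediately
  to the left of $P_{j-1}$ and immediately above $P_j$, so it hooks these
  two stations and no others. All five rules therefore hold.
\end{proof}

\begin{example}
  Take the path $\so\to v\to\si$ with $g_v=h_{\si}=a$ and with $h_v$ and
  $g_{\si}$ empty. Its only solution has size $6$. The words
  \eqref{words} are ${*}\,\so\,a\,{*}\,v\,\si$ and
  $\so\,v\,{*}\,a\,\si\,{*}$, so $\rho=314625$. If one entry is deleted
  from the block $a$, both links disappear. The sign of $\si$ is then
  free, and the fragment cancels.
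\end{example}

Proposition~\ref{machine} and Theorem~\ref{exact} together give the
conjecture of Garrabrant and Pak.

\begin{corollary}\label{finite}
  Wilf equivalence of finite sets of patterns is undecidable.
\end{corollary}

Following Wilf \cite{Wi82}, one may regard a polynomial time algorithm as
a formula. Valiant's class $\#\mathsf{P}_1$ \cite{Va79} consists of the
functions $f(k)$ that count the accepting runs of a nondeterministic
polynomial time machine on the input $1^k$.

\begin{corollary}\label{sharp}
  The numbers $s_F(n)$ can be computed in time polynomial in $n$ for each
  finite $F$ if and only if each $f\in\#\mathsf{P}_1$ can be computed in
  time polynomial in $k$.
\end{corollary}

\begin{proof}
  Clearly $s_F\in\#\mathsf{P}_1$. Conversely, given $f$, add a clock to
  its machine so that all runs on $1^k$ have the same length $T(k)$, with
  $T$ increasing. Then $f(k)=s_F(n)-s_{F'}(n)$ for $n=bN(k,T(k))$.
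\end{proof}

\section{Reducing finite sets of patterns to pairs}\label{pairs}

\begin{theorem}\label{reduce}
  Let $k\geq2$, and let $F_1,\dots,F_k$ be nonempty finite sets of
  patterns of length at least two. One can compute patterns
  $\sigma,\mu_1,\dots,\mu_k$ such that, for all $i$ and $j$,
  $$
  S_{\{\sigma,\mu_j\}}(x)-S_{\{\sigma,\mu_i\}}(x)
  =\bigl(S_{F_i}(x)-S_{F_j}(x)\bigr)H_{ij}(x).
  $$
  Here $H_{ij}$ is a power series with nonnegative integer coefficients
  whose first nonzero coefficient is $1$. If the series $S_{F_i}$ are all
  congruent modulo $2$, then so are the series $H_{ij}$.
\end{theorem}

The pattern $\mu_i$ will consist of many incomplete copies of $\sigma$
around a common centre. In a permutation that avoids $\sigma$, each copy
forbids something near the centre, and together they force an interval
there whose content avoids $F_i$. Permutations that prevent an interval
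from being split were used, for a different purpose, by Albert, Atkinson,
Homberger and Pantone \cite{AlAtHoPa16}.

Choose distinct simple permutations $\kappa_1,\dots,\kappa_k$ of a common
length $K\geq5$, each containing every member of
$F_1\cup\dots\cup F_k$. In each of them mark an entry that is not first,
last, smallest or largest. Write $\infl{\kappa_i}{\pi}$ for the result of
inflating the marked entry by $\pi$. This permutation is \emph{good}, of
\emph{type} $i$, if $\pi$ is nonempty and avoids $F_i$. The following
finitely many patterns are called \emph{bad}:
\begin{itemize}
\item the patterns $\infl{\kappa_i}{\tau}$ with $\tau\in F_i$;
\item the patterns obtained from some $\kappa_i$ by adding an entry that
  lies between two old entries, in position or in value, and does not
  form an interval with the marked entry.
\end{itemize}
A pattern is \emph{neutral} if it is contained in all good permutations
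or in none.

\begin{lemma}\label{bad}
  Every interval of a bad pattern is neutral.
\end{lemma}

\begin{proof}
  If $\infl{\kappa_i}{\pi}$ is good, then $\pi$ avoids every $\kappa_j$.
  So an occurrence of $\kappa_j$ in $\infl{\kappa_i}{\pi}$ consists of
  the $K-1$ unmarked entries and one entry of $\pi$, and $j=i$. It
  follows that no good permutation contains a bad pattern. A proper
  interval of a bad pattern has at most two entries or is contained in a
  member of some $F_i$. In either case it is contained in every
  $\kappa_j$.
\end{proof}

Let $h$ be seven more than the number of bad patterns, and let
$$
\alpha=2\;4\;\cdots\;(2h)\;\;1\;3\;\cdots\;(2h-1).
$$
We call the values $3,4,\dots,2h-2$ \emph{deep}.

\begin{lemma}\label{split}
  Split the entries of $\alpha$ into a set $X$ with consecutive positions
  and a set $Y$ with consecutive values. Then all deep values lie in the
  same set.
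\end{lemma}

\begin{proof}
  Suppose that $X$ contains a deep value. Since $Y$ has consecutive
  values, $X$ contains $\{1,2\}$ or $\{2h-1,2h\}$. In the first case $X$
  is a prefix containing all the even values, so $Y\subseteq\{2h-1\}$. In
  the second case $X$ is a suffix containing all the odd values, so
  $Y\subseteq\{2\}$.
\end{proof}

For $2\leq d\leq h-2$, consider the \emph{cell} that lies between the
entries $2d$ and $2d+2$ in position, and between the entries $2d$ and
$2d+1$ in value. These cells are bounded by deep entries, and no two share
a row or a column. We build $\sigma$ from $\alpha$ in three steps.
\begin{enumerate}
\item Put each bad pattern in a cell of its own, and put the pattern $12$
  in each of the four remaining cells.
\item Add one \emph{pin} for each of these four copies of $12$. The left
  and right pins are a new first and a new last entry, each lying in
  value between the two entries of its copy. The bottom and top pins are
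  a new smallest and a new largest entry, each lying in position between
  the two entries of its copy.
\item Inflate the entries of $\alpha$ by $2h$ distinct simple
  permutations of a common length $L$, each containing $\kappa_1$. We
  call these \emph{anchors}. The number $L$ is fixed below.
\end{enumerate}

A \emph{frame} is obtained from $\sigma$ by deleting the content of one
cell, together with its pin if it has one. The row and the column of that
cell are then empty. We draw the frame with the origin inside this cell,
which we call its \emph{window}. Form a list $C_1,\dots,C_r$ consisting
of the frames of all bad patterns, then the frames of the four pins, and
then the frames of all bad patterns again. Apply the map
$(x,y)\mapsto(R^jx,R^{-j}y)$ to $C_j$. If $R$ is large, then
\begin{equation}\label{scale}
  |x|<|x'|\ \text{ and }\ |y|>|y'|\quad\text{whenever }
  (x,y)\in C_i,\ (x',y')\in C_j\text{ and }i<j.
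\end{equation}
In particular, no window contains an entry of any frame.

Let $\omega$ be the permutation formed by $C_1,\dots,C_r$ and the origin,
which is its \emph{centre}. By \eqref{scale}, each anchor of each frame is
an interval of $\omega$. Let $\mu_i$ be $\omega$ with the centre inflated
by $\kappa_i$. The length that $\mu_i$ has when all anchors are contracted
to points does not depend on $L$, and we take $L$ larger than this length.

\begin{lemma}\label{avoid}
  Each $\mu_i$ avoids $\sigma$.
\end{lemma}

\begin{proof}
  Suppose that $\sigma$ occurs in $\mu_i$. By Proposition~\ref{simple}(a)
  and the choice of $L$, the anchor of each entry $e$ of $\alpha$ is
  mapped onto the same anchor in some frame $C_{c(e)}$. By \eqref{scale},
  for every $j$ the set $\{e:c(e)\leq j\}$ has consecutive positions and
  its complement has consecutive values. By Lemma~\ref{split}, all deep
  anchors are mapped into one frame $C_j$.

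  Consider the cell of $\sigma$ that was emptied to form $C_j$. Its
  content is mapped into the window of $C_j$, and this window contains
  only the central $\kappa_i$. The content cannot be a bad pattern, as
  bad patterns are longer than $\kappa_i$. So it is a copy of $12$ with a
  pin. The central $\kappa_i$ is an interval, and hence the pin is mapped
  into it too. This is impossible, since in $\sigma$ the pin lies outside
  the cell.
\end{proof}

\begin{lemma}\label{neutral}
  Every interval of $\sigma$ and every interval of $\omega$ is neutral.
\end{lemma}

\begin{proof}
  Let $J$ be such an interval, with at least two entries. If $J$ meets an
  anchor, then it contains that anchor, by Proposition~\ref{simple}(b).
  An anchor is simple, is longer than $K$ and contains $\kappa_1$, so no
  good permutation contains it. Thus $J$ is neutral.

  Otherwise no anchor separates two entries of $J$. In $\omega$, an entry
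  of $C_j$ outside the anchors is separated from the horizontal axis by
  an anchor of $C_j$. This anchor also separates it from the centre and
  from all later frames. So $J$ lies in one frame. Within a frame, or
  within $\sigma$, anchors separate the cells and pins from each other.
  Hence $J$ lies in one cell. It is therefore $12$ or an interval of a
  bad pattern, and Lemma~\ref{bad} applies.
\end{proof}

A \emph{capsule} of a permutation is an interval whose pattern is good. A
capsule $P$ is \emph{guarded} if there is an occurrence of $\omega$ that
has its centre, and no other entry, in $P$.

\begin{lemma}\label{force}
  A permutation that avoids $\sigma$ contains $\mu_i$ if and only if it
  has a guarded capsule of type $i$.
\end{lemma}

\begin{proof}
  A guarded capsule of type $i$ plainly gives an occurrence of $\mu_i$.
  Conversely, fix an occurrence of $\mu_i$, with frames $C_1,\dots,C_r$
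  and central part $Q$. Let $q\notin Q$ be an entry that lies between two
  entries of $Q$ in value. Since $\kappa_i$ is not a skew sum, $q$ lies
  in value between the entries of some occurrence of $12$ in $Q$. If $q$
  were to the left of the whole frame of the left pin, then $q$ and this
  occurrence of $12$ would complete that frame to $\sigma$. Likewise $q$
  is not to the right of the whole frame of the right pin.

  By \eqref{scale}, the set $Q\cup\{q\}$ therefore lies in the window of
  every frame that follows the four pin frames. Each bad pattern has such
  a frame, so $Q\cup\{q\}$ is not bad. In other words, $q$ forms an
  interval of $Q\cup\{q\}$ with the marked entry. The same conclusion
  holds if $q$ lies between two entries of $Q$ in position. In that case
  we use the bottom and top pins, and the frames that precede the pin
  frames.

  Let $P$ consist of $Q$ and all these entries $q$. Its pattern has the
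  form $\infl{\kappa_i}{\pi}$. As the marked entry is not extreme, $P$
  has the same bounding box as $Q$, so $P$ is an interval. It lies in
  every window and hence contains no bad pattern. Thus $\pi$ avoids
  $F_i$, and $P$ is a guarded capsule of type $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce}]
  No proper interval of a good permutation contains a $\kappa_j$. By
  Proposition~\ref{simple}(b), distinct capsules of a permutation are
  therefore disjoint. Consequently, replacing the pattern of one capsule
  by another good permutation creates and destroys no other capsule. Such
  replacements divide all permutations into \emph{families}. A member of
  a family is specified by choosing, freely, a good permutation for each
  capsule.

  An occurrence of $\sigma$ or $\omega$ that meets a capsule does so in a
  neutral pattern, by Lemma~\ref{neutral}. This pattern is still
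  available after a replacement. Hence all members of a family avoid
  $\sigma$ or none does, and the same capsules are guarded in all of
  them.

  Put $A_i=S_{F_i}-1$ and $A=A_1+\dots+A_k$. The good permutations of
  type $i$ have generating function $x^{K-1}A_i$. By Lemma~\ref{force},
  $$
  S_{\{\sigma,\mu_i\}}=\sum x^{e+(K-1)(f+g)}A^f(A-A_i)^g.
  $$
  The sum is over the families that avoid $\sigma$, where $e$ is the
  number of entries outside the capsules, $f$ is the number of unguarded
  capsules, and $g$ is the number of guarded ones. Subtracting, we obtain
  the stated identity with
  $$
  H_{ij}=\sum x^{e+(K-1)(f+g)}A^f
  \sum_{l=0}^{g-1}(A-A_i)^l(A-A_j)^{g-1-l}.
  $$
  The claim about congruences can be read off from this formula.

  A family with $g\geq1$ first contributes to $H_{ij}$ in degree
  $e+K(f+g)-1$, and it has a member of length $e+K(f+g)$ that contains
  $\mu_1$. So the degree is at least $|\mu_1|-1$, with equality only for
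  the family of $\mu_1$ itself. That family does occur, by
  Lemma~\ref{avoid}. It has $f=0$ and $g=1$. Indeed, a second capsule
  would be an interval of $\omega$, hence neutral, but no good
  permutation is contained in both $\kappa_1$ and $\kappa_2$. Thus
  $H_{ij}=x^{|\mu_1|-1}+\cdots$.
\end{proof}

\begin{theorem}\label{main1}
  There is no algorithm that, given three patterns $\sigma$, $\mu$ and
  $\nu$, decides whether $\{\sigma,\mu\}$ and $\{\sigma,\nu\}$ are Wilf
  equivalent.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{reduce} to the sets $F$ and $F'$ of
  Theorem~\ref{exact}. The two resulting pairs are Wilf equivalent if and
  only if the Post system has no solution.
\end{proof}

In particular, no computable function of the lengths of the patterns
bounds the first $n$ at which two inequivalent pairs differ.

\begin{corollary}
  Suppose that $s_F(n)$ can be computed in time polynomial in $n$
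  whenever $|F|=2$. Then the parity of each $f\in\#\mathsf{P}_1$ can be
  computed in time polynomial in $k$, and
  $\mathsf{EXP}=\oplus\mathsf{EXP}$.
\end{corollary}

\begin{proof}
  We may assume that $f\neq0$. The proof of Corollary~\ref{sharp},
  applied to $2f$, gives sets with $S_{F_1}-S_{F_2}=2D$, where
  $D=\sum_kf(k)x^{bN(k,T(k))}$. A permutation encoding a solution is
  maximal in $\C$, because its links persist in any member of $\C$ that
  contains it and leave no room for another entry. Add two such
  permutations of the same length $e$ to $F_1$, and call the result
  $F_3$. Then $S_{F_1}-S_{F_3}=2x^e$. By Theorem~\ref{reduce}, the
  sequences of three pairs give us $DH_{12}$ and $H_{13}$ in polynomial
  time. Since $H_{12}\equiv H_{13}\not\equiv0\pmod2$, division yields $D$
  modulo $2$. The last claim follows by writing inputs in unary.
\end{proof}

\section{Recognizing $P$-recursive sets of patterns}\label{prec}

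\begin{theorem}\label{main2}
  There is no algorithm that, given a finite set $F$ of patterns, decides
  whether $s_F(n)$ is $P$-recursive.
\end{theorem}

Here there is only one set of patterns, so the fragments have nothing to
cancel against. Instead we let two parts of a permutation communicate
through small gadgets. These are balanced so that the two parts are
counted independently, apart from a correction term for each solution of
a Post system. The independent part is handled by the following result.

\begin{theorem}[Lipshitz \cite{Li88}; see \cite{BoLaSa17} for an algorithm]
  \label{diag}
  If $\sum c_{n_0,\dots,n_k}z_0^{n_0}\cdots z_k^{n_k}$ is a rational
  power series over $\mathbb{Q}$, then its diagonal
  $\sum_nc_{n,\dots,n}x^n$ is $D$-finite. A differential equation for the
  diagonal can be computed from the rational function.
\end{theorem}

A permutation is \emph{indecomposable} if it is not a direct sum, or
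equivalently if its inversion graph is connected. An indecomposable
permutation that avoids $312$ ends with $1$. A \emph{piece} is such a
permutation of length at most $6$. There are $42$ pieces of length $6$.
We call $24$ of them \emph{special}, and we divide these into
\emph{kinds} $1,2,3,4$ with $8,8,4,4$ members respectively. Let
$V=\{1,-1\}^2$ be the Klein group. The pieces of kind $1$ are indexed by
$V\times\{0,1\}$, and so are those of kind $2$. The two coordinates are
called the \emph{colour} and the \emph{bit}.

An \emph{item} is a permutation
$(\lambda_1\oplus\dots\oplus\lambda_r)\ominus1$, where $r\geq0$ and the
$\lambda_j$ are pieces subject to three conditions.
\begin{itemize}
\item The kinds of the special $\lambda_j$ strictly increase from left to
  right.
\item If kinds $1$ and $2$ are both present and have different colours,
  then kind $3$ is absent.
\item If kind $1$ or kind $2$ is present, then only one fixed piece of
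  kind $4$ is allowed.
\end{itemize}
For $i=1,2$, \emph{port} $i$ of an item is its $\lambda_j$ of kind $i$. If
there is none, the port is \emph{empty}, and we write $\circ$ for it.

Let $E(x)$ be the generating function for sequences of non-special
pieces, by total length. It is rational. Put $u=x^6E$. Let $\Xi$ be the
set of the three nontrivial characters of $V$. We apply $\chi\in\Xi$ to a
port through its colour, with $\chi(\circ)=0$. We also define
$$
\xi(\circ)=1+4u\qquad\text{and}\qquad \xi(p)=u(1+u)\quad\text{for }p\neq\circ.
$$

\begin{lemma}\label{item}
  The generating function for the items with ports $p$ and $q$ is
  $$
  xE\Bigl(\xi(p)\xi(q)+u^3(1+u)\sum_{\chi\in\Xi}\chi(p)\chi(q)\Bigr).
  $$
\end{lemma}

\begin{proof}
  The items with a given allowed set of $l$ special pieces have
  generating function $xEu^l$. Sum over kinds $3$ and $4$ and divide by
  $xE$. The result is $(1+4u)^2$ if both ports are empty, and
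  $u(1+4u)(1+u)$ if exactly one is empty. If neither is empty it is
  $u^2(1+4\varepsilon u)(1+u)$, where $\varepsilon=1$ when the colours
  agree and $\varepsilon=0$ otherwise. Finally,
  $4\varepsilon=1+\sum_{\chi\in\Xi}\chi(p)\chi(q)$.
\end{proof}

Now fix a Post system, and introduce two symbols $v^-$ and $v^+$ for each
vertex $v$. We form two lists of pairs of words. \emph{List} $1$ has the
pair $(g_v,\,v^-v^+)$ for each vertex $v$, where $g_{\so}$ is empty and
the symbols $\so^-$ and $\si^+$ are omitted. \emph{List} $2$ has the pair
$(h_{v'},\,v^+v'^-)$ for each arc $vv'$. A \emph{product} from a list is a
componentwise concatenation of its members in which the pair of the
vertex $\so$ is used at most once.

\begin{lemma}\label{lists}
  The nonempty pairs that are products from both lists are in bijection
  with the solutions.
\end{lemma}

\begin{proof}
  The second word of such a pair starts with a plus symbol, by list $2$,
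  and this must be $\so^+$, by list $1$. Similarly it ends with $\si^-$.
  An earlier $\si^-$ would have to be followed by a second $\so^+$. So
  the word is $\so^+v_1^-v_1^+\cdots v_{m-1}^-v_{m-1}^+\si^-$ for a walk
  $\so v_1\cdots v_{m-1}\si$. The first words of the two products agree
  exactly when this walk is a solution.
\end{proof}

Encode the letters of $\Gamma$ and the symbols $v^\pm$ by distinct words
of a common positive length over $\Xi$. Both lists now consist of pairs of
words over $\Xi$. Let $c$ exceed the lengths of all these words and the
sizes of both lists. For $i=1,2$ fix a surjection from $\{0,1\}^{2c}$ onto
list $i$.

A \emph{gridded permutation} is a permutation together with a horizontal
and a vertical line, which divide it into four quadrants. The southwest
and northeast quadrants are the two \emph{channels}. The northwest and
southeast quadrants are \emph{readers} $1$ and $2$. Each reader shares its
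columns with one channel and its rows with the other. We call the gridded
permutation \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Each channel is a direct sum of items. Each reader is a direct sum
  of copies of $1$ and $21$. Its copies of $21$ are called
  \emph{brackets}.
\item No entry of a reader lies between two entries of an item, in
  position or in value.
\item A bracket \emph{encloses} the items that lie between its two
  entries in position or in value. A bracket of reader $i$ \emph{sees}
  port $i$ of each such item, unless that port is empty. Each bracket
  sees at most $c$ ports in each channel.
\item A bracket is \emph{full} if it sees $c$ ports $p_1,\dots,p_c$ in
  the first channel and $c$ ports $p'_1,\dots,p'_c$ in the second, both
  listed in increasing order. Their $2c$ bits \emph{select}, through the
  fixed surjection, a pair
  $(\chi_1\cdots\chi_l,\;\chi'_1\cdots\chi'_{l'})$ from the list of the
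  reader. Each full bracket $B$ satisfies
  $$
  \psi_B:=\prod_{j=1}^{l}\chi_j(p_j)\prod_{j=1}^{l'}\chi'_j(p'_j)=1.
  $$
\item At most one full bracket selects the pair of the vertex $\so$.
\end{enumerate}
Let $G(x)$ be the generating function for admissible gridded
permutations, and let $\delta$ be the decreasing permutation of length
twenty-one.

\begin{lemma}\label{ungrid}
  One can compute a finite set $F$ such that
  $S_F=S_{\{\delta\}}+x^{21}G$.
\end{lemma}

\begin{proof}
  We first check that admissibility survives the deletion of entries. If
  an item keeps its last entry it remains an item, with a subset of its
  special pieces. If it loses its last entry it falls into items of
  length at most $6$, and these have no special pieces. So a surviving
  bracket sees a subset of the ports it saw before. If it is full, it
  sees the same ports as before.

  Next, every violation has a witness of bounded size. A permutation is a
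  direct sum of permutations
  $(\lambda_1\oplus\dots\oplus\lambda_r)\ominus1$, with pieces
  $\lambda_j$, if and only if it avoids $312$ and all $\lambda\ominus1$
  with $\lambda$ indecomposable of length $7$. The conditions on items
  involve a last entry and at most three pieces. A reader must avoid
  $231$, $312$ and $321$. Condition (2) fails only if an entry of a
  reader separates an inversion of a channel. Conditions (3)--(5) involve
  at most two brackets and $4c$ ports, each port with the last entry of
  its item.

  Now impose the following rule on ordinary permutations. For every
  occurrence $d_1>\dots>d_{21}$ of $\delta$, all other entries lie above
  $d_2$ and to the right of $d_{20}$, and they are admissible when
  gridded by the horizontal line through $d_1$ and the vertical line
  through $d_{21}$. By the above, this rule amounts to avoiding a
  computable finite set $F$.

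  A decreasing sequence in an admissible gridded permutation has length
  at most $7+7+2+2=18$. Among the $d_j$, only $d_1$ and $d_{21}$ can
  extend it. So every admissible gridded permutation can be attached to
  $\delta$ in this way, and the result has just one occurrence of
  $\delta$. This gives the formula.
\end{proof}

The \emph{valuation} of a nonzero power series is the degree of its first
nonzero term.

\begin{lemma}\label{expand}
  We have $G=G_0+\sum_wG_w$, where $w$ runs over the solutions. Each of
  the series $G_0$ and $G_w$ is the diagonal of a rational power series,
  which can be computed from the Post system and $w$. Moreover $G_w$ is
  nonzero and has valuation at least $\|w\|$.
\end{lemma}

\begin{proof}
  An admissible gridded permutation is given by two sequences of items
  and a \emph{layout} for each reader. A layout consists of the pattern
  of the reader and its interleavings with the two sequences. Once the
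  items are known, the two layouts are chosen independently, and the
  conditions on reader $i$ involve only the ports numbered $i$.

  Sum over the items by Lemma~\ref{item} and expand the product. This
  gives each item a \emph{tag} in $\Xi\cup\{\xi\}$. The tags in the two
  channels form a pair of words $\theta$. Let $\bar\theta$ be the pair
  obtained by deleting every $\xi$, and let $|\theta|$ and $|\bar\theta|$
  denote total lengths. Then
  \begin{equation}\label{tags}
    G=\sum_\theta(xE)^{|\theta|}\bigl(u^3(1+u)\bigr)^{|\bar\theta|}
    R_1(\theta)R_2(\theta),
  \end{equation}
  where
  $$
  R_i(\theta)=\sum x^{n}\prod_j\theta_j(p_j).
  $$
  The last sum is over all layouts of reader $i$, with $n$ entries say,
  and all values $p_j$ of port $i$ of the items, such that conditions
  (3)--(5) hold for reader $i$.

  In this sum fix the layout, the set of nonempty ports and their bits.
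  This determines the full brackets and the pairs they select. The
  contribution is zero if (3) or (5) fails, or if an empty port has its
  tag in $\Xi$. Otherwise it is a product of factors $x$, $1+4u$ and
  $u(1+u)$, multiplied by
  $$
  \sum_{\text{colours}}\psi\prod_{B\text{ full}}\frac{1+\psi_B}{2}.
  $$
  Here $\psi$ is the product of the tags in $\Xi$, viewed as a character
  of the group of all colourings of the nonempty ports. The $\psi_B$ are
  also characters of this group, and they involve disjoint sets of ports.
  By orthogonality, the displayed number is positive if $\psi$ is a
  product of some of the $\psi_B$, and it is zero otherwise. The brackets
  of a reader meet both channels in the same order. Hence $R_i(\theta)$
  has nonnegative coefficients, and it vanishes unless $\bar\theta$ is a
  product from list $i$.

  By Lemma~\ref{lists}, the only terms that survive in \eqref{tags} are
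  those in which $\bar\theta$ is empty or is the pair of a solution $w$.
  Let $G_0$ and $G_w$ be the corresponding sums. The bound on the
  valuation of $G_w$ follows from $|\bar\theta|\geq\|w\|-1$. To see that
  $G_w\neq0$, insert many tags $\xi$ into every gap of $\bar\theta$,
  including the ends. For each reader we can then place one bracket
  around each factor of its product. In each channel we bring the number
  of ports it sees up to $c$ by using items tagged $\xi$ that follow the
  factor, and we leave all other ports tagged $\xi$ empty. With bits that
  select the right factors, this gives a positive contribution to
  $R_i(\theta)$.

  Finally, fix $\bar\theta$. Let $n_1,\dots,n_k$ be the numbers of tags
  $\xi$ in its gaps, and put
  $$
  \R_i(x;y_1,\dots,y_k)=\sum_{n_1,\dots,n_k}R_i(\theta)\,
  y_1^{n_1}\cdots y_k^{n_k}.
  $$
  A term of $\R_i$ can be recorded as a word by going through the
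  summands $1$ and $21$ of the reader in order. For each summand, list
  the items not yet listed that precede it, and then those it encloses.
  List the remaining items at the end. Within each group the first
  channel comes before the second, and each item is recorded by its tag
  and port. A finite automaton can check (3)--(5) and keep track of the
  position in $\bar\theta$. So $\R_i$ is rational, and it can be computed
  by the transfer matrix method. With $X=z_0z_1\cdots z_k$, the part of
  \eqref{tags} belonging to $\bar\theta$ is the diagonal of
  $$
  \bigl(u(X)^3(1+u(X))\bigr)^{|\bar\theta|}\,
  \R_1\Bigl(X;\frac{XE(X)}{z_1},\dots,\frac{XE(X)}{z_k}\Bigr)\,
  \R_2(X;z_1,\dots,z_k),
  $$
  which is a rational power series in $z_0,\dots,z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
  Put $\Delta=\sum_wG_w$. The series $S_{\{\delta\}}$ is $D$-finite by
  Gessel's theorem \cite{Ge90}, and $G_0$ is $D$-finite by
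  Theorem~\ref{diag}. So, for the set $F$ of Lemma~\ref{ungrid}, the
  sequence $s_F(n)$ is $P$-recursive if and only if $\Delta$ is
  $D$-finite. This is certainly so when there are no solutions. We show
  that it is not so when the solutions are infinitely many and far apart.

  Let $\Delta_n=\sum_{\|w\|\leq n}G_w$, and let $\mathcal{L}$ be a linear
  differential operator with coefficients in $\mathbb{Z}[x]$. By
  Lemma~\ref{expand} and Theorem~\ref{diag} we can compute a differential
  equation for $\mathcal{L}\Delta_n$, as well as any number of its
  coefficients. We can therefore decide whether it is zero, and find its
  valuation if it is not. It follows that there is a computable function
  $f$, with $f(n)>n$, having this property: if the Post system and
  $\mathcal{L}$ can each be written with at most $n$ symbols, then
  $\mathcal{L}\Delta_n$ is zero or has valuation less than $f(n)-n$.

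  Call $n$ a \emph{gap} if no solution satisfies $n<\|w\|\leq f(n)$.
  Suppose that there are infinitely many solutions and infinitely many
  gaps, and that $\mathcal{L}\Delta=0$ for some $\mathcal{L}\neq0$. We
  may take $\mathcal{L}$ over $\mathbb{Z}[x]$, since $\Delta$ has
  rational coefficients. For a gap $n$, the series $\Delta-\Delta_n$ is
  nonzero, being a sum of nonzero series with nonnegative coefficients,
  and its valuation exceeds $f(n)$. If $n$ is large, then
  $\mathcal{L}\Delta_n=-\mathcal{L}(\Delta-\Delta_n)$ has no term of
  degree less than $f(n)-n$, and so it is zero. Thus $\mathcal{L}$
  annihilates nonzero series $\Delta-\Delta_n$ of arbitrarily large
  valuation. This is impossible, as its kernel has finite dimension.

  It remains to reduce from the halting problem. Fix a machine that,
  given $a$ in unary, writes $f(2^a)$ in unary. Let $a_0=1$, and let
  $a_{k+1}$ be the running time of this machine on $a_k$. Then
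  $a_{k+1}\geq f(2^{a_k})$, and $a_k$ can be written in unary in time
  polynomial in $a_k$. Given a deterministic machine $M$, consider the
  machine that on input $1^k$ first runs $M$ on the empty input, then
  writes $a_k$ in unary, and then accepts. Take its Post system from
  Proposition~\ref{machine}.

  If $M$ does not halt there is no solution, and $s_F(n)$ is
  $P$-recursive. If $M$ halts there is exactly one solution for each $k$.
  Its size exceeds $a_k$ and is bounded by a polynomial in $a_k$. Hence
  $2^{a_k}$ is a gap for all large $k$, and $s_F(n)$ is not
  $P$-recursive.
\end{proof}

We end with three questions that our methods leave open. Is Wilf
equivalence of single patterns decidable? If so, the number of patterns in
Theorem~\ref{main1} is best possible. Can the number of patterns in
Theorem~\ref{main2} be bounded? Is it decidable whether $S_F(x)$ is
rational, or whether it is algebraic?

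\end{document}
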